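\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\uHF}{\underline{HF}}
\newcommand{\HFh}{\widehat{HF}}
\newcommand{\uHFh}{\underline{\widehat{HF}}}
\newcommand{\T}{\mathcal{T}^+}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{The universally twisted Floer homology of torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every torus bundle $Y$ over the circle we determine the Heegaard Floer chain complex with coefficients in $\Z[H^1(Y;\Z)]$, in every torsion Spin$^c$ structure and with its absolute grading. We deduce that Heegaard Floer homology detects each torus bundle among irreducible $3$--manifolds, and that homology cobordant torus bundles are diffeomorphic.
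\end{abstract}

\maketitle

\section{Introduction}

A recurring question about the Heegaard Floer groups of Ozsv\'ath and Szab\'o \cite{OSzAnn1,OSzAnn2} is how much of a $3$--manifold they remember. They remember fibrations. The tangent planes to the fibers of a fibration $Y\to S^1$ define a Spin$^c$ structure $\ell$. If the fiber has genus at least two then $HF^+(Y,\ell)\cong\Z$ \cite{OSzSympl}, and Ni \cite{NiFib} showed that an extremal group of rank one characterizes such fibrations. Torus fibers call for twisted coefficients. Let $\Lambda_\omega$ be the universal Novikov field over $\R$, twisted by a class $\omega\in H^2(Y;\R)$. Ai and Peters \cite{AP} proved

\begin{thm*}
If $Y$ is a torus bundle with fiber $F$ and $\omega\in H^2(Y;\Z)$ satisfies $\omega(F)\neq0$, then $\uHF^+(Y;\Lambda_\omega)\cong\Lambda$.
\end{thm*}

The converse is due to Ai and Ni \cite[Theorem 1.2]{AiN}.

\begin{thm*}
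Let $F$ be an embedded torus in a closed irreducible $3$--manifold $Y$. If $\uHF^+(Y;\Lambda_\omega)\cong\Lambda$ for some $\omega\in H^2(Y;\Z)$ with $\omega(F)\ne0$, then $F$ is the fiber of a fibration of $Y$.
\end{thm*}

These theorems recognize torus bundles as a class, but they give the same answer for every member of the class. Finer information has been available in special cases. Ozsv\'ath and Szab\'o \cite{OSzAbsGr} computed the universally twisted groups of $T^3$ and of zero surgery on the trefoil. Twisted groups of seven Seifert fibered torus bundles, in a distinguished Spin$^c$ structure, appear in work of Cavallo and Matkovi\v c \cite{CM}. Baldwin \cite{Baldwin} found the untwisted groups when $b_1=1$, with absolute gradings in one Spin$^c$ structure. Hedden and Ni \cite{HN} showed that the zero surgeries on the trefoils are the only irreducible manifolds with $b_1>0$ and $\HFh$ of rank two.

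In this paper we remove all restrictions on the coefficients, and show that the resulting invariant determines the bundle. Put
\[
x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
Let $Y_A$ be the bundle with monodromy $A\in SL_2(\Z)$. It is oriented so that $x$ and $y$ are right-handed Dehn twists; thus $Y_{xy}$ is zero surgery on the right-handed trefoil. Write
\[
b=b_1(Y),\qquad R=\Z[H^1(Y;\Z)]=\Z[t_1^{\pm1},\dots,t_b^{\pm1}],
\]
and let $I\subset R$ be the augmentation ideal. Let $K$ be the Koszul complex of $(1-t_1,\dots,1-t_b)$, with terms $K_j=\bigwedge^jR^b$ and differentials $\kappa_j\colon K_j\to K_{j-1}$. For a torsion Spin$^c$ structure $\s$, let $C(Y,\s)$ be the universally twisted complex $\underline{CF}^{\le0}(Y,\s)$. Its homotopy type over $R[U]$ determines every flavor of Floer homology with coefficients in every $R$--module. Our main theorem is the following.

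\begin{theorem}\label{thm:main}
Let $Y=Y_A$. If $\s$ is not torsion, then $\uHF^+(Y,\s;M)=0$ for all $R$--modules $M$. If $\s\neq\ell$ is torsion, then $C(Y,\s)$ is homotopy equivalent to $K\otimes\Z[U]$. The complex $C(Y,\ell)$ is homotopy equivalent to the following one, where $k>0$, the symbol $\sim$ denotes conjugacy, and each term is tensored with $\Z[U]$.
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{lll}
\text{first kind:}&\tr A<2 & K_1\xrightarrow{U\kappa_1}K_0\\
&A\sim x^{-k} & K_2\xrightarrow{\kappa_2}K_1\xrightarrow{U\kappa_1}K_0\\
&A=1 & K_2\oplus K_1,\quad \partial=\kappa_2\pm U\kappa_3\kappa_1\quad(K_0=R=K_3)\\
\text{second kind:}&A\sim x^{k} & K_2\xrightarrow{U\kappa_2}K_1\xrightarrow{\kappa_1}K_0\\
&\tr A>2 & (K_1\xrightarrow{\kappa_1}K_0)\oplus(R\xrightarrow{U}R)
\end{array}
\]
Let $m=m(Y,\s)$ be the midpoint of the range of degrees of the generators. For $\s=\ell$ all generators lie in degrees $m\pm\frac12$. As graded $R[U]$--modules,
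\[
\uHF^+(Y,\s)\cong\begin{cases}
\T_{m-b/2}&\text{if }\s\ne\ell,\\
\T_{m+1/2}\oplus I_{m-1/2}&\text{if $\s=\ell$, first kind},\\
\T_{m-1/2}\oplus R_{m-1/2}&\text{if $\s=\ell$, second kind}.
\end{cases}
\]
Here $\T_e$ is $\Z[U,U^{-1}]/U\Z[U]$, with trivial action of $H^1(Y;\Z)$ and lowest degree $e$.
\end{theorem}

\begin{rem}
It follows that $\uHF^+(Y;M)\cong M$ for every $R$--module $M$ with $\mathrm{Tor}^R_*(\Z,M)=0$, and that this group lies in the Spin$^c$ structure $\ell$ and in degree $m(Y,\ell)-\frac12$. The theorem of Ai and Peters is the case $M=\Lambda_\omega$.
\end{rem}

The next theorem gives the gradings. Up to conjugacy and inversion, every monodromy appears in its list.

\begin{theorem}\label{thm:grading}
We have $m(-Y,\s)=-m(Y,\s)$, and the following.
\begin{enumerate}
\item Let $A=\epsilon\,xy^{-a_1}\cdots xy^{-a_r}$, where $\epsilon=\pm1$, $r\geq1$, and the $a_j\ge0$ are not all zero. The torsion Spin$^c$ structures correspond affinely to the real sequences $(p_j)_{j\in\Z}$ with
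\[
p_{j+r}=\epsilon p_j,\qquad (a_j+2)p_j-p_{j-1}-p_{j+1}\equiv a_j/2\pmod 1,
\]
taken modulo integer sequences. The structure $\ell$ corresponds to $p_j\equiv\frac12$, and $m(Y,\ell)=\frac14(r-\sum_ja_j)$. For $\s\ne\ell$, choose a representative with all $|p_j|\le\frac12$. Then
\[
m(Y,\s)=\frac r4-Q(p),\qquad Q(p)=\sum_{j=1}^r\big((p_j-p_{j-1})^2+a_jp_j^2\big).
\]
\item If $A=1$ then $m(Y,\ell)=0$. If $A=x^k$ with $k>0$, then $m(Y,\ell)=\frac{k-3}4$, and the other values are $\frac{(2j-k)^2-k}{4k}$ for $0<j<k$.
\item If $A=-x^k$ with $k\ge0$, then $m(Y,\ell)=\frac k4$, and the other values are $\frac k4,0,0$.
\item If $A=x^ky$ with $k=1,2,3$, then $m(Y,\ell)=\frac{k-5}4$. The other values are $-\frac14$ for $k=2$ and $-\frac16,-\frac16$ for $k=3$.
\end{enumerate}
\end{theorem}

The computation sharpens the converse as well, even with untwisted coefficients. Say that $Y$ and $Y'$ have \emph{the same Floer homology} if there are an isomorphism $H_1(Y)\cong H_1(Y')$, a compatible affine bijection $\s\mapsto\s'$ of Spin$^c$ structures preserving the torsion ones, and isomorphisms $\HFh(Y,\s;\F_2)\cong\HFh(Y',\s';\F_2)$ which respect the absolute gradings and the action of $H_1/\mathrm{Tors}$.

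\begin{theorem}\label{thm:detect}
A closed, oriented, irreducible $3$--manifold with the same Floer homology as a torus bundle $Y$ is orientation-preservingly diffeomorphic to $Y$.
\end{theorem}

\begin{theorem}\label{thm:cob}
Two torus bundles are smoothly homology cobordant over $\Z$ if and only if they are orientation-preservingly diffeomorphic.
\end{theorem}

\begin{rem}
Irreducibility is needed in Theorem \ref{thm:detect}, since one may take a connected sum with $\Sigma(2,3,5)\#-\Sigma(2,3,5)$. We do not know whether the action of $H_1$ can be omitted. In contrast with Theorem \ref{thm:detect}, Funar \cite{Funar} found arbitrarily large families of torus bundles with the same quantum invariants. Analogues of Theorem \ref{thm:cob} are known for lens spaces (see \cite{DW}) and, by Lidman and Pinz\'on-Caicedo \cite{LP}, for Sol rational homology spheres with $|H_1|=16$.

Both theorems use Greene's method of gluing lattices \cite{Greene}. His result concerns the cut and flow lattices of graphs. Bundles of negative trace lead to lattices for which his key surjectivity property fails. We show that it fails in exactly one class, namely $\ell$.
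\end{rem}

Section \ref{sec:review} reviews twisted coefficients and studies the model complexes. Theorem \ref{thm:main} is proved in Section \ref{sec:exact}, Theorem \ref{thm:grading} in Section \ref{sec:gradings}, and Theorems \ref{thm:detect} and \ref{thm:cob} in Section \ref{sec:detect}.

\section{Review of Twisted Coefficients}\label{sec:review}

Our references are \cite[Section 8]{OSzAnn2} and \cite{JM}. Let $Y$ be a closed oriented $3$--manifold, and identify $H^1(Y;\Z)$ with $H_2(Y;\Z)$. For torsion $\s$, the complex $C=C(Y,\s)$ is generated by the pairs $[\mathbf x,i]$ with $i\le0$. It is $\Q$--graded and free of finite rank over $R[U]$, where $\deg U=-2$. The hat, infinity and plus complexes are $\widehat C=C/UC$, $U^{-1}C$ and $U^{-1}C/UC$. We use the canonical orientation system of \cite[Theorem 10.12]{OSzAnn2}, for which
\begin{equation}\label{eq:infty}
H_*(U^{-1}C)\cong (R/I)[U,U^{-1}]=\Z[U,U^{-1}].
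\end{equation}
Reversing the orientation of $Y$ replaces $C$ by its $R[U]$--dual, up to the involution $t_i\mapsto t_i^{-1}$, and negates the degrees of the generators \cite[Section 6]{JM}.

A class $\zeta\in H_1(Y)/\mathrm{Tors}$ gives a substitution $e^h\mapsto T^{h(\zeta)}$, which turns $\widehat C$ into a complex over $\Z[T^{\pm1}]$. By its definition in \cite{OSzAnn1}, the action $\partial_\zeta$ of $\zeta$ on $\HFh$ is induced by the derivative of this differential at $T=1$. It satisfies $\partial_\zeta^2=0$.

\subsection{Twisted correction terms}

Let $\underline d(Y,\s)$ be the lowest degree in the image of $\uHF^\infty(Y,\s)\otimes\Q$ in $\uHF^+(Y,\s)\otimes\Q$, and put $\delta(Y,\s)=\underline d(Y,\s)+b_1(Y)/2$. Thus $\delta$ vanishes for $S^3$ and for connected sums of copies of $S^1\times S^2$.

\begin{theorem}[Behrens--Golla {\cite[Theorem 4.1]{BG}}]\label{thm:BG}
Let $(W,\mathfrak t)$ be a negative semidefinite Spin$^c$ cobordism from $(Y,\s)$ to $(Y',\s')$, with $\s$ and $\s'$ torsion. If $H_1(Y;\Q)\to H_1(W;\Q)$ is injective, then
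\[
\tfrac14\big(c_1^2(\mathfrak t)+b_2^-(W)\big)\le\delta(Y',\s')-\delta(Y,\s).
\]
In particular, $\delta$ is invariant under homology cobordism.
\end{theorem}

\subsection{Example: complexes built from resolutions of $\Z$}\label{sub:models}

Call a graded complex over $R[U]$ \emph{finite} if its underlying module is $E\otimes\Z[U]$, with $E$ finitely generated and projective over $R$.

\begin{lemma}\label{lem:reduce}
Let $C$ be finite. Suppose that $H_i(\widehat C\otimes R/\mathfrak m)=0$ for all maximal ideals $\mathfrak m$ and all $i$ outside an interval. Then $C$ is homotopy equivalent to a finite complex whose module $E$ lies in that interval. A map of finite complexes which is a quasi-isomorphism modulo $U$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Suppose the lowest term of $\widehat C$ lies below the interval. By Nakayama's lemma the differential onto it is surjective, hence split, and a contractible summand can be removed. Dualizing treats the highest term. Repeating this deformation retracts $\widehat C$ onto a complex $E$ in the interval. The homological perturbation lemma extends the retraction to $C$; its series are finite for degree reasons. For the last assertion, apply this to the mapping cone and the empty interval.
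\end{proof}

Consider resolutions by finitely generated projective modules of the two shapes
\begin{gather}
0\to R\xrightarrow{u}E_1\xrightarrow{P}E_0\xrightarrow{v}R\to R/I\to0,\label{eq:first}\\
0\to R\xrightarrow{u}E_1\xrightarrow{P}E_0'\to R/I\to0.\label{eq:second}
\end{gather}
In case \eqref{eq:second}, put $E_0=E_0'\oplus R$ and let $v\colon E_0\to R$ be the projection. In both cases we obtain a finite complex
\[
(E_0\oplus E_1)\otimes\Z[U],\qquad\partial=P+Uuv,
\]
with $E_0$ in some degree $m-\frac12$ and $E_1$ in degree $m+\frac12$. We say that it is of the \emph{first kind} in case \eqref{eq:first} and of the \emph{second kind} in case \eqref{eq:second}.

\begin{lemma}\label{lem:models}
A complex of either kind is homotopy equivalent to the complex of the same kind and the same $b$ in Theorem \ref{thm:main}. The second kind does not occur for $b=3$.
\end{lemma}

\begin{proof}
Let $d=3$ or $2$ be the length of the resolution. The complex $K$ resolves $\Z=R/I$, and $\mathrm{Ext}^j_R(\Z,R)$ is $\Z$ for $j=b$ and zero otherwise. Hence $b\le d$. If $b<d$, add $R\xrightarrow{1}R$ to $K$ in degrees $d$ and $d-1$. The result is a resolution of the given shape, and it produces the complex listed in Theorem \ref{thm:main}.

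Choose a comparison map $g$ from the given resolution to this one. In case \eqref{eq:first}, take $g_0=1$. The top component $g_d$ is multiplication by some $\rho\in R$. Altering $g$ by a homotopy $h\colon E_1\to R$ changes $\rho$ by $hu$, and the quotient of $R$ by all such elements is $\mathrm{Ext}^d_R(\Z,R)$. Since $g$ induces an isomorphism on this group, we may arrange that $\rho=1$ if $b<d$ and that $\rho=\pm1$ if $b=d$. A minus sign is removed by negating $g$ in case \eqref{eq:second}, and by negating $\kappa_3$ in case \eqref{eq:first}.

In case \eqref{eq:second}, extend $g$ by the identity on the summand $R$ of $E_0$. In both cases $g$ now commutes with $P$ and with $uv$, and it induces isomorphisms on $\ker P$ and $\coker P$. Lemma \ref{lem:reduce} completes the proof.
\end{proof}

The plus homology of such a complex is $\coker P$ in degree $m-\frac12$, and agrees with the infinity homology in higher degrees. Since $\coker P$ is $I$ or $\Z\oplus R$, we get the modules stated in Theorem \ref{thm:main}. Therefore
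\begin{equation}\label{eq:delta}
\delta=\begin{cases}
m&\text{for }K\otimes\Z[U],\\
m+\frac{b+1}2&\text{for the first kind},\\
m+\frac{b-1}2&\text{for the second kind}.
\end{cases}
\end{equation}

For each listed complex, the untwisted $\HFh$ is free on the generators. The map $\partial_\zeta$ is, up to sign, contraction with $\zeta$ along each arrow that carries no $U$. So for primitive $\zeta$ and any field $\F$,
\begin{equation}\label{eq:action}
H_*\big(\HFh(\,\cdot\,;\F),\partial_\zeta\big)\cong\begin{cases}0&\text{for }K\otimes\Z[U],\\ \F_{m-1/2}\oplus\F_{m+1/2}&\text{for either kind}.\end{cases}
\end{equation}

\section{Exact sequence and the twisted complex}\label{sec:exact}

We first compute the twisted homology away from the trivial character, then recall the untwisted groups, and finally combine the two to prove Theorem \ref{thm:main}.

Let $J\subset Y$ be a framed knot, and let $\eta$ be a real linear combination of closed curves in its complement. On every surgery on $J$, the rule $e^h\mapsto T^{h(\eta)}$ makes $\Z[\R]$ a coefficient module. By \cite[Theorem 3.1 and sequence (2)]{AP}, the groups $\uHF^+(\,\cdot\,;\Z[\R])$ of $Y$, $Y_{-1}(J)$ and $Y_0(J)$ form an exact triangle of $\Z[\R]$--modules. The next proof begins with the argument of \cite{AP}, but inverts only one element of $\Z[\R]$.

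\begin{proposition}\label{prop:local}
Let $Y$ be a torus bundle and $\mathfrak p\subset R$ a prime ideal not containing $I$. Then $\uHFh(Y,\s)_{\mathfrak p}=0$ for $\s\ne\ell$. The module $\uHFh(Y,\ell)_{\mathfrak p}$ is free of rank one in each of two consecutive degrees, and zero in all others.
\end{proposition}

\begin{proof}
The group $H_2(Y)$ has a basis consisting of fibers of torus fibrations. So for some such fiber $F$, the corresponding element $t\in R$ satisfies $1-t\notin\mathfrak p$. Choose $\eta$ with $\eta\cdot F=1$ such that $h\mapsto h(\eta)$ is injective on $H^1(Y;\Z)$, and put $\Pi=\Z[\R][(1-T)^{-1}]$. The triangle stays exact with coefficients in $\Pi$.

Right-handed Dehn twists generate $SL_2(\Z)$ as a monoid. Hence a sequence of $(-1)$--surgeries on essential curves in fibers, disjoint from $\eta$, turns $Y$ into $Y_{xy}$. The zero surgery on each such curve contains a sphere $S$ with $\eta\cdot S=1$. It therefore has an $S^1\times S^2$ summand, and its hat complex has the acyclic tensor factor $\Pi\xrightarrow{1-T}\Pi$. So the third term of each triangle vanishes. By \cite[Lemma 8.6]{OSzAbsGr} we have $\uHF^+(Y_{xy})\cong\T\oplus\Z[t^{\pm1}]$, and we conclude that
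\[
\uHF^+(Y;\Pi)\cong\uHF^+(Y_{xy};\Pi)\cong\Pi .
\]

The ring $\Z[\R]$ is free over its subring $R$, so $\Pi$ is faithfully flat over $R[(1-t)^{-1}]$. By descent, $\uHF^+(Y)[(1-t)^{-1}]$ is projective of rank one. Thus $\uHF^+(Y)_{\mathfrak p}\cong R_{\mathfrak p}$. This module is indecomposable, so it lies in a single Spin$^c$ structure $\s_*$ and a single degree. Both can be read off over the fraction field, so they do not depend on $\mathfrak p$. The sequence relating $\uHFh$ to $\uHF^+$ now gives the proposition with $\s_*$ in place of $\ell$.

The tangent planes to any torus fibration of $-Y$ can be perturbed to a weakly fillable contact structure \cite{ET}, and the symplectic class $\omega$ of the filling is nonzero on the fiber. The twisted contact invariant gives $\uHF^+(Y,\ell;\Lambda_\omega)\ne0$; see \cite[Theorem 4.2]{OSzGenus} and \cite[Section 2.3]{AiN}. If $\ell\neq\s_*$, then $\underline{CF}^+(Y,\ell)$ would become contractible on inverting $1-t$, where $t$ is the class of this fiber. Since $1-t$ is a unit in $\Lambda_\omega$, that is impossible.
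\end{proof}

The following facts about untwisted coefficients are known.

\begin{proposition}\label{prop:untwisted}
Let $Y=Y_A$, let $\s$ be torsion, and let $\F$ be a field. The graded dimension of $\HFh(Y,\s;\F)$ does not depend on $\F$, and is as follows.
\begin{enumerate}
\item If $b=1$, the group is supported in two consecutive degrees. It has dimension two, except that when $\tr A>2$ it has dimension four for one $\s$.
\item If $A=x^k$ with $k>0$, the torsion structures are $\s_0,\dots,\s_{k-1}$. Put $d_j=\frac{(2j-k)^2-k}{4k}$. There are generators in degrees $d_j+\{-1,0,0,1\}$ for $j\neq0$, and in degrees $d_0+\{-1,-1,0,0\}$ for $j=0$.
\item If $A=1$, the group is supported in degrees $\pm\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \cite[Theorem 4.1]{Baldwin}, $Y$ is zero surgery on a genus one fibered knot $J$ in an L--space $M$. The torsion structures on $Y$ correspond to the Spin$^c$ structures on $M$. By \cite[Propositions 3.1 and 3.3]{Baldwin},
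\begin{equation}\label{eq:Baldwin}
HF^+(Y,\s)\cong HF^+(S^3_0(J_\s))\quad\text{with degrees raised by }d(M,\s).
\end{equation}
Here $J_\s$ is the unknot unless $\s$ comes from the contact structure supported by $J$. In that case $J_\s$ is a trefoil or the figure-eight knot, and it is the right-handed trefoil if the contact invariant is nonzero. The Alexander polynomials of the $J_\s$ add up to that of $J$, which is $\pm(T-\tr A+T^{-1})$. So the figure-eight knot occurs exactly when $\tr A>2$.

By \cite[Section 8]{OSzAbsGr}, $\HFh(S^3_0(J_\s))$ lies in two consecutive degrees. Their midpoint is $-1$ for the right-handed trefoil, $1$ for the left-handed trefoil, and $0$ otherwise. The rank is four for the figure-eight knot and two otherwise.

(2) The manifold $Y$ is $k$--surgery on the Borromean knot in $\#^2S^1\times S^2$. The complex $CFK^\infty$ of this knot has zero differential and four generators, whose Alexander and Maslov gradings are both $-1,0,0,1$ \cite[Theorem 9.2]{OSzKnot}. Let $\s_j$ be the restriction of the structure on the trace of the surgery whose Chern class evaluates to $2j-k$ on the capped-off Seifert surface. The knot has genus one, so the surgery formula \cite[Section 5]{OSzInt} identifies $\HFh(Y,\s_j)$ with the homology of the subquotient $\{\max(i,i'-j)=0\}$ of $CFK^\infty$, shifted by $d_j$. Here $(i,i')$ is the bifiltration. This gives the stated degrees.

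(3) This is \cite[Proposition 8.4]{OSzAbsGr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $H_2(Y)$ is generated by tori, the first assertion is the adjunction inequality \cite[Theorem 7.1]{OSzAnn2}, whose proof applies to all coefficients. The complex $K$ is self-dual, and the two complexes listed for $x^{\pm k}$ are dual to each other. So we may omit the case $A\sim x^{-k}$.

Let $\s$ be torsion and let $C=C(Y,\s)$. If a maximal ideal $\mathfrak m$ contains $I$, then $\widehat C\otimes R/\mathfrak m$ is the untwisted complex over a prime field. If it does not, Proposition \ref{prop:local} shows that $H_*(\widehat C\otimes R/\mathfrak m)$ has the same graded dimension as the homology over the fraction field of $R$. By semicontinuity, this is at most the untwisted dimension in each degree. So by Lemma \ref{lem:reduce} we may assume that $\widehat C=E$ is a complex of projective modules in the range of degrees given by Proposition \ref{prop:untwisted}.

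\emph{The case $\s\ne\ell$.} Here $b\le2$, and $E$ lies in degrees $e,\dots,e+b$ for some $e$. By Proposition \ref{prop:local}, every prime in the support of $H_*(E)$ contains $I$, and so has height at least $b$. The module $H_{e+b}(E)$ is a torsion submodule of a projective module, so it vanishes. If $b=2$, then $H_{e+1}(E)$ is contained in the cokernel of the injection $E_{e+2}\to E_{e+1}$. This cokernel has projective dimension at most one, so its associated primes have height at most one. Hence $H_{e+1}(E)=0$ as well.

Thus $H_*(\widehat C)$ is concentrated in degree $e$. The long exact sequence of $0\to C\xrightarrow{U}C\to\widehat C\to0$ gives $H_*(C)\cong H_e(\widehat C)\otimes\Z[U]$, and \eqref{eq:infty} gives $H_e(\widehat C)\cong\Z$. Since $C$ has no homology above degree $e$, the isomorphism $H_0(K)\to H_e(C)$ lifts to a chain map $K\to C$ over $R$. Its $U$--linear extension is a quasi-isomorphism, hence a homotopy equivalence.

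In particular, for $\s\neq\ell$ the group $\HFh(Y,\s)$ has rank $2^b$ and occupies $b+1$ degrees. So the exceptional structure in Proposition \ref{prop:untwisted}(1) is $\ell$, and so is the structure $\s_0$ in Proposition \ref{prop:untwisted}(2).

\emph{The case $\s=\ell$.} Now $E$ occupies two consecutive degrees in all cases. Denote its lower term by $E_0$ and its upper term by $E_1$. For degree reasons $\partial=P+UP'$, where $P\colon E_1\to E_0$, $P'\colon E_0\to E_1$, and both composites vanish. The module $\ker P$ is reflexive, and it has rank one by Proposition \ref{prop:local}. Since $R$ is a unique factorization domain, it is free. Let $u\colon R\to E_1$ be an isomorphism onto $\ker P$. Then $P'=uv$ for some $v\colon E_0\to R$, and
\[
H_*(U^{-1}C)\cong\big((R/\im v)\oplus(\ker v/\im P)\big)\otimes\Z[U,U^{-1}].
\]
By \eqref{eq:infty}, one of the two summands is $R/I$ and the other is zero. If $\im v=I$, we have a resolution \eqref{eq:first}. Otherwise $v$ is onto, $E_0\cong\ker v\oplus R$, and we have a resolution \eqref{eq:second} with $E_0'=\ker v$. By Lemma \ref{lem:models}, it remains only to decide the kind.

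For $b=3$ there is no choice. For $b=1$, the rank of $\HFh(Y,\ell)$ is two for the first kind and four for the second, so Proposition \ref{prop:untwisted}(1) decides. For $A=x^k$, turn the trace of the $k$--surgery around. This gives a negative definite cobordism from $Y$ to $\#^2S^1\times S^2$, over which $\ell=\s_0$ extends with $c_1^2=-k$. Theorem \ref{thm:BG} yields
\[
\delta(Y,\ell)\le\tfrac{k-1}4=d_0=m(Y,\ell)+\tfrac12 .
\]
By \eqref{eq:delta}, the complex is of the second kind. The modules $\uHF^+$ were computed in Section \ref{sub:models}.
\end{proof}

\section{Absolute gradings}\label{sec:gradings}

\subsection{The lattices of a cyclic word}\label{sub:lattice}

For a positive definite integral lattice $\Gamma$, let $\mathcal C(\Gamma)$ be the set of characteristic covectors modulo $2\Gamma$. It is a torsor over $\Gamma^*/\Gamma$. For $\cc\in\mathcal C(\Gamma)$ put
\[
D(\cc)=\max_{\chi\in\cc}\tfrac14\big(\operatorname{rank}\Gamma-|\chi|^2\big),
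\]
and call $\chi$ \emph{short} if it attains the maximum. Suppose that $\Gamma$ and $\Gamma^\perp$ are complementary primitive sublattices of a unimodular lattice. Then there is an affine bijection $\mathcal C(\Gamma)\to\mathcal C(\Gamma^\perp)$ such that the characteristic vectors of the unimodular lattice are exactly the sums of covectors from matched classes \cite[Section 2.3]{Greene}.

Let $A=\epsilon w$ be as in Theorem \ref{thm:grading}(1). Regard $w$ as a word of length $n$ in the letters $x$ and $y^{-1}$, and extend it periodically. Each integer is then an \emph{$x$--position} or a \emph{$y$--position}. A period contains $n_x=r$ of the former and $n_y=\sum a_j$ of the latter.

Let $V$ be the space of real sequences with $z_{i+n}=\epsilon z_i$, with norm $|z|^2=\sum_{i=1}^nz_i^2$. Its integer sequences form a copy of $\Z^n$. Let $V_x$ consist of those $p\in V$ with $p_i=p_{i-1}$ at every $y$--position $i$. Let $V_y$ consist of those $q\in V$ with $q_i=q_{i-1}$ at every $x$--position $i$. Define $\alpha\colon V_x\to V$ and $\beta\colon V_y\to V$ by
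\[
\big(\alpha(p)_i,\ \beta(q)_i\big)=\begin{cases}(p_i-p_{i-1},\ q_i)&\text{at an $x$--position},\\ (p_i,\ q_i-q_{i-1})&\text{at a $y$--position}.\end{cases}
\]
Both maps are injective. At every position, $\alpha(p)_i\beta(q)_i=p_iq_i-p_{i-1}q_{i-1}$. The sum over a period telescopes to zero, so $V$ is the orthogonal sum of the two images.

Let $\Gamma_x$ and $\Gamma_y$ be the images of the integer sequences. If $\alpha(p)$ is integral then so is $p$, and likewise for $\beta$. So $\Gamma_x$ and $\Gamma_y$ are complementary primitive sublattices of $\Z^n$. We identify their matched classes and write $D_x$ and $D_y$ for the two functions $D$.

If $p$ is recorded by its values at the $x$--positions, then $|\alpha(p)|^2=Q(p)$, and the congruences of Theorem \ref{thm:grading}(1) say that $2\alpha(p)$ is characteristic for $\Gamma_x$. Let $\cc_0$ be the class of the vectors $2\alpha(p)+2\beta(q)$ with all $p_i,q_i\in\frac12+\Z$. All coordinates of these vectors are odd, so they are characteristic.

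\begin{lemma}\label{lem:short}
Let $\chi=2\alpha(p)+2\beta(q)$ be a characteristic vector of $\Z^n$ in a class $\cc\ne\cc_0$, with all $|p_i|,|q_i|\le\frac12$. Then $\chi\in\{\pm1\}^n$. Consequently $2\alpha(p)$ and $2\beta(q)$ are short, and $D_x(\cc)+D_y(\cc)=0$. For the remaining class,
\[
D_x(\cc_0)\ge\tfrac{n_x-n_y}4-\tfrac{1-\epsilon}2,\qquad D_y(\cc_0)\ge\tfrac{n_y-n_x}4-\tfrac{1-\epsilon}2 .
\]
\end{lemma}

\begin{proof}
Each $\chi_i$ is odd, and equals $2(p_i-p_{i-1}+q_i)$ or $2(q_i-q_{i-1}+p_i)$. So $|\chi_i|\le3$, and equality forces $p_i,q_i\in\frac12+\Z$. This condition propagates. If $i+1$ is an $x$--position, then $q_{i+1}=q_i$ and $p_{i+1}=\frac12\chi_{i+1}+p_i-q_i\in\frac12+\Z$. The case of a $y$--position is symmetric. Hence $|\chi_i|=3$ would imply $\cc=\cc_0$. So $\chi\in\{\pm1\}^n$ has the least possible norm, and its two components are short.

For $\cc_0$, take $p$ and $q$ with values $\pm\frac12$. Let them be constant if $\epsilon=1$, and let each change sign once per period if $\epsilon=-1$. Then $|2\alpha(p)|^2=n_y+2(1-\epsilon)$ and $|2\beta(q)|^2=n_x+2(1-\epsilon)$.
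\end{proof}

Every class has a representative as in the lemma, since $p$ and $q$ may be changed independently by integer sequences. This choice was suggested by the classical formulas for zeta values of real quadratic fields; compare \cite{Zagier}.

\subsection{The middle degrees}

When $\tr A>2$, the gradings can also be obtained from \eqref{eq:Baldwin} and the formula of \cite{OSzDouble} for alternating links. The argument below treats both signs of the trace at once.

\begin{proof}[Proof of Theorem \ref{thm:grading}]
The first assertion is duality. Part (2) follows from Proposition \ref{prop:untwisted}, since $\ell=\s_0$.

For (3) and (4) we use the genus one open books with monodromies $(xy)^3x^k$ and $x^ky$. Their total spaces $M$ are the double covers of $S^3$ branched over the closures of the corresponding positive $3$--braids. These are the links of the surface singularities $D_{k+4}$ and $A_{k-1}$. The positive factorization presents the Milnor fiber as a Stein filling with $c_1=0$. So the contact invariant is nonzero, and the contact structure carries the restriction of the spin structure of the Milnor fiber. This structure corresponds to $\ell$, because away from the binding the contact planes are homotopic to the tangent planes of the pages.

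By \cite{OSzPlumb}, $M$ is an L--space whose correction terms are the values of $D$ on the root lattice. With the class of $0$ listed first, these are
\[
D_{k+4}\colon\ \tfrac{k+4}4,\tfrac k4,0,0;\qquad A_0\colon\ 0;\qquad A_1\colon\ \tfrac14,-\tfrac14;\qquad A_2\colon\ \tfrac12,-\tfrac16,-\tfrac16 .
\]
By \eqref{eq:Baldwin}, $m(Y,\ell)=d(M,\ell)-1$, and $m(Y,\s)=d(M,\s)$ otherwise. This proves (3) and (4).

We turn to (1). The bundle $Y$ bounds the plumbing $X$ of a cycle of spheres $S_1,\dots,S_r$, with Euler numbers $-(a_j+2)$ and with edge signs of product $\epsilon$. The tori along which the circle bundles over the spheres are glued are fibers of $Y$. See \cite[Theorem 6.1]{Neumann} and \cite{Simone}. The intersection form of $X$ is $-Q$, and $H_1(Y;\Q)\cong H_1(X;\Q)$. Restriction identifies $\mathcal C(\Gamma_x)$ with the set of torsion Spin$^c$ structures on $Y$. Exchanging the two letters of $w$ gives a monodromy for $-Y$. So $-Y$ bounds a similar plumbing with lattice $\Gamma_y$, which identifies the same set with $\mathcal C(\Gamma_y)$. We will not need to compare the two identifications.

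Let $\theta(\s)=1$ if $\s=\ell$ and $\epsilon=-1$, and let $\theta(\s)=0$ otherwise. Theorem \ref{thm:main} and \eqref{eq:delta} give $\delta(\pm Y,\s)=\pm m(Y,\s)+\theta(\s)$. Remove a ball from each plumbing and view the results as cobordisms from $-Y$ and from $Y$ to $S^3$. Theorem \ref{thm:BG} gives
\[
D_x(\s)\le m(Y,\s)-\theta(\s),\qquad D_y(\s)\le-m(Y,\s)-\theta(\s).
\]
Summing over $\s$ shows that $\sum D_x+\sum D_y\le\epsilon-1$. Lemma \ref{lem:short} gives the opposite inequality. So all these inequalities are equalities, including those of the lemma. We record the outcome:
\begin{equation}\label{eq:sharp}
m(Y,\s)=D_x(\s)+\theta(\s),\qquad D_x(\cc)+D_y(\cc)=\begin{cases}0&\text{if }\cc\ne\cc_0,\\ \epsilon-1&\text{if }\cc=\cc_0.\end{cases}
\end{equation}

It remains to show that $\ell=\cc_0$. Trivialize the vertical tangent bundle of $Y$ so that the trivialization is translation invariant on each fiber. The resulting spin structure $\sigma$ induces $\ell$. A meridian of $S_j$ is a straight circle in a fiber, and its framing by that fiber agrees with its framing by a normal disk of $S_j$. Hence $\sigma$ induces the non-bounding spin structure on it and does not extend over that disk. The relative class $w_2(X,\sigma)$ is therefore dual to $\sum_j[S_j]$ modulo $2$. So $\ell$ is the restriction of the structure with $c_1$ dual to $\sum_j[S_j]$, which lies in $\cc_0$.

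The formulas in (1) now follow from \eqref{eq:sharp} and Lemma \ref{lem:short}.
\end{proof}

\section{Detection and homology cobordism}\label{sec:detect}

Both remaining theorems rest on the following statement. The gluing step in its proof, and the idea of comparing two embeddings through their short covectors, come from \cite[Section 2]{Greene}.

\begin{proposition}\label{prop:rigid}
Let $Y$ and $Y'$ be torus bundles with $b_1=1$ whose complexes at $\ell$ are of the same kind. Suppose that some affine bijection between their torsion Spin$^c$ structures preserves $\ell$ and the function $m$. Then $Y$ and $Y'$ are orientation-preservingly diffeomorphic.
\end{proposition}

\begin{proof}
There are $|2-\tr A|$ torsion structures, and the kind determines the sign of $2-\tr A$. So the monodromies have the same trace. If this trace lies in $[-2,1]$, then $m(Y,\ell)$ determines the conjugacy class by Theorem \ref{thm:grading}.

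Otherwise the monodromies are $\epsilon w$ and $\epsilon w'$, as in Section \ref{sub:lattice}; we use primes for the objects attached to $w'$. Comparing the values at $\ell$ gives
\begin{equation}\label{eq:diff}
n_x-n_y=n_x'-n_y'.
\end{equation}
Write $x$ and $y^{-1}$ as the identity plus an elementary matrix, and expand the product. This gives $\tr w\ge2+n_xn_y$, with equality if $n_x=1$ or $n_y=1$. In that case $n_x'n_y'\le n_xn_y$, so \eqref{eq:diff} forces $n_x'=n_x$ and $n_y'=n_y$, and the cyclic words agree. The same applies with $w$ and $w'$ exchanged. We may therefore assume that all four numbers are at least two.

\emph{Step 1: gluing.} Compose the given bijection with the matching for $w'$. We obtain an affine bijection $\psi\colon\mathcal C(\Gamma_x)\to\mathcal C(\Gamma_y')$ which preserves $\cc_0$. By \eqref{eq:sharp},
\begin{equation}\label{eq:glue}
D(\cc)+D(\psi\cc)=0\ \text{ for }\cc\ne\cc_0,\qquad D(\cc_0)+D(\psi\cc_0)=\epsilon-1 .
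\end{equation}
Let $L\subset\Gamma_x^*\oplus(\Gamma_y')^*$ be the preimage of the graph of the group isomorphism underlying $\psi$. Its rank is $N=n_x+n_y'$, and $2N=n+n'$ by \eqref{eq:diff}.

The sums $\chi$ of covectors from classes matched by $\psi$ form a coset of $2L$. By \eqref{eq:glue}, they all satisfy $|\chi|^2\ge N$ and $|\chi|^2\equiv N\pmod 8$. Comparing $\chi$ with $\chi+2z$ gives $\chi\cdot z+z\cdot z\in2\Z$ for all $z\in L$. By polarization, $L$ is integral. Its index over $\Gamma_x\oplus\Gamma_y'$ shows that it is unimodular, and the coset above is its set of characteristic vectors. Elkies \cite{Elkies} proved that a positive definite unimodular lattice of rank $N$ with no characteristic vector of norm less than $N$ is $\Z^N$. Hence $L\cong\Z^N$.

\emph{Step 2: the two embeddings of $\Gamma_x$ agree.} Let $\Sigma$ be the set of short covectors of $\Gamma_x$, omitting those in $\cc_0$ if $\epsilon=-1$. A characteristic vector of $L$ lies in $\{\pm1\}^N$ exactly when its norm is $N$. By \eqref{eq:glue}, the projections of these vectors to $\Gamma_x^*$ form exactly the set $\Sigma$. By \eqref{eq:sharp}, the same is true of $\{\pm1\}^n\subset\Z^n$. So for $\gamma\in\Gamma_x\otimes\R$, the sum of the absolute values of the coordinates of $\gamma$ is the same in both embeddings, namely $\max_{\chi\in\Sigma}\chi\cdot\gamma$.

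Since $n_x\ge2$, each coordinate of $\Z^n$ restricts to a primitive functional on $\Gamma_x$. For a primitive functional $\lambda$, taken up to sign, let $n_\lambda$ be the number of coordinates of $\Z^n$ which restrict to $\pm\lambda$. Let $c_1\lambda,c_2\lambda,\dots$ be the nonzero multiples of $\lambda$ that occur as restrictions of coordinates of $L$. The functions $|\lambda|$ are linearly independent, because they are singular along distinct hyperplanes. Thus $\sum_i|c_i|=n_\lambda$ for each $\lambda$. Both embeddings are isometric, so
\[
\sum_\lambda\Big(\sum_ic_i^2-n_\lambda\Big)\lambda^2=0 .
\]
Every coefficient here is nonnegative, so all $|c_i|=1$. Hence the nonzero coordinate functionals of the two embeddings agree up to order and sign, and in particular $N\ge n$.

The same argument applies to $\Gamma_y'\subset\Z^{n'}$ and gives $N\ge n'$. So $n=n'=N$, and there are isometries $\Z^n\to L\leftarrow\Z^{n'}$ which are the identity on $\Gamma_x$ and on $\Gamma_y'$ respectively. Together they give a signed permutation $g\colon\Z^n\to\Z^{n'}$ with $g(\Gamma_y)=\Gamma_y'$.

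The class $\cc_0$ of $\Gamma_x$ contains a vector of $\Gamma_x$ whose coordinates are odd exactly at the $y$--positions of $w$. The class $\cc_0$ of $\Gamma_y'$ contains a vector of $\Gamma_y'$ whose coordinates are odd exactly at the $x$--positions of $w'$. Their sum is characteristic in $L$, so all its coordinates are odd. Therefore $g$ takes $y$--positions to $y$--positions.

\emph{Step 3: recovering the word.} Two $y$--positions $i\ne i'$ cut the cyclic word into two arcs, and so partition the $x$--positions into two parts. Suppose that $\beta(q)\in\Gamma_y$ is odd at $i$ and $i'$ and at no other $y$--position. Then $q$ modulo $2$ is the indicator function of one of the arcs, and the remaining odd coordinates of $\beta(q)$ form the corresponding part. Both parts arise in this way. Hence $g$ respects all these partitions.

The partitions determine the cyclic word up to reversal. Indeed, two $y$--positions lie in the same block of consecutive letters $y^{-1}$ exactly when one of their parts is empty. If there is only one such block, then $n_x$ and $n_y$ determine the word. Otherwise the blocks of letters $x$ are the minimal nonempty parts. Such a block is adjacent to two given distinct blocks of letters $y^{-1}$ exactly when it is one of the parts they define. This recovers the cycle of blocks and their lengths.

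So $w'$ is a cyclic rotation of $w$ or of its reverse. The reverse of $w$ is the conjugate of $w^{-1}$ by $\mathrm{diag}(1,-1)$. Passing to it reverses the orientations of both the base and the fiber, and so preserves that of the total space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:detect}]
Let $Y'$ be irreducible with the same Floer homology as $Y$. We first show that $Y'$ is a torus bundle, following the strategy of \cite{HN,HN2}. We have $b_1(Y')>0$, and $\HFh(Y';\Q)$ vanishes in all non-torsion Spin$^c$ structures. Since this group detects the Thurston norm \cite[Theorem 2.2]{HN}, $Y'$ contains a non-separating torus $F$. Choose $\zeta\in H_1(Y')$ with $\zeta\cdot F=1$, and let $\omega$ be its Poincar\'e dual.

Localize the $\zeta$--twisted hat complex over $\F_2[T^{\pm1}]$ at $T=1$. It is homotopy equivalent to a complex whose differential vanishes at $T=1$ and has linear term $\partial_\zeta$. So in each Spin$^c$ structure and degree, its homology over $\F_2(T)$ has dimension at most that of $H_*(\HFh(Y';\F_2),\partial_\zeta)$. By semicontinuity the same bound holds over $\Q(T)$, and hence over $\Lambda_\omega$. By Theorem \ref{thm:main} and \eqref{eq:action}, $\uHFh(Y';\Lambda_\omega)$ is supported in one torsion structure and two consecutive degrees, with dimension at most one in each.

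Ni \cite[Theorem 3.6]{NiSphere} proved that for an irreducible manifold with $b_1>0$, the Novikov group is nonzero for a nonempty open set of real classes. Such a set contains a class which is injective on $H_2(Y')$. So the homology over the fraction field of $R$ is nonzero, and by semicontinuity $\uHFh(Y';\Lambda_\omega)\ne0$. On the other hand, \eqref{eq:infty} implies that the infinity homology vanishes with these coefficients. The complex over $\Lambda[U]$ is thus equivalent to $\Lambda[U]\xrightarrow{U^j}\Lambda[U]$ for some $j\geq1$. Its generators differ in degree by $2j-1$, so $j=1$ and $\uHF^+(Y';\Lambda_\omega)\cong\Lambda$. By the theorem of Ai and Ni, $Y'$ is a torus bundle.

By \eqref{eq:action}, the bijection of Spin$^c$ structures takes $\ell$ to $\ell$. It preserves $m$, the midpoint of the degrees of $\HFh$. If $b=1$, the dimension of $\HFh(Y,\ell;\F_2)$ determines the kind, and Proposition \ref{prop:rigid} applies. If $b=2$, the monodromy is conjugate to $x^{\pm k}$, where $k$ is the order of the torsion of $H_1$. The images of all the maps $\partial_\zeta$ on $\HFh(Y,\ell;\F_2)$ span a space of dimension one for $x^k$ and of dimension two for $x^{-k}$, so the sign is determined too. If $b=3$, both manifolds are $T^3$.
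\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cob}]
Diffeomorphic bundles are homology cobordant. Conversely, let $W$ be a homology cobordism from $Y$ to $Y'$. There is nothing to prove if $b=3$.

If $b=2$, both manifolds are circle bundles over $T^2$ with nonzero Euler number. A basis of $H^1(W;\Z)$ gives a map $W\to T^2$, which we may take to be a bundle projection on each end. The preimages of two regular values are disjoint surfaces joining circle fibers of $Y$ to circle fibers of $Y'$. Since $W$ is a homology cobordism, the rational linking number of two fibers is the same in $Y$ and in $Y'$. This number is minus the reciprocal of the Euler number, so $Y\cong Y'$.

Let $b=1$. The cobordism induces an affine bijection of torsion Spin$^c$ structures. By Theorem \ref{thm:BG}, it preserves both $\delta(Y,\cdot)$ and $\delta(-Y,\cdot)$. By \eqref{eq:delta}, the difference of these functions is $2m$, and their sum vanishes identically exactly for the second kind. So $m$ and the kind are preserved. By Proposition \ref{prop:rigid}, it remains to check that $\ell$ is preserved.

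The structure $\ell$ is induced by a spin structure which is non-bounding on the fiber, as in the proof of Theorem \ref{thm:grading}. Any other spin structure with this property differs from it by the reduction of an integral class in $H^1$, and so induces $\ell$ too. Take such a spin structure on $Y$ and extend it over $W$. The two fibrations extend to a map $W\to S^1$, and the preimage of a regular value is a spin cobordism between their fibers. The spin structure on $Y'$ is therefore non-bounding on the fiber, and it induces $\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AiN}{\bf Y Ai, Y Ni}, {\it Two applications of twisted Floer homology}, Int. Math. Res. Not. (2009), 3726--3746

\bibitem{AP}{\bf Y Ai, T Peters}, {\it The twisted Floer homology of torus bundles}, Algebr. Geom. Topol. 10 (2010), 679--695; numbering as in arXiv:0806.3487

\bibitem{Baldwin}{\bf J Baldwin}, {\it Heegaard Floer homology and genus one, one-boundary component open books}, J. Topol. 1 (2008), 963--992

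\bibitem{BG}{\bf S Behrens, M Golla}, {\it Heegaard Floer correction terms, with a twist}, Quantum Topol. 9 (2018), 1--37

\bibitem{CM}{\bf A Cavallo, I Matkovi\v c}, {\it Heegaard Floer homology and maximal twisting numbers}, preprint (2026), arXiv:2604.28162

\bibitem{DW}{\bf M Doig, S Wehrli}, {\it A combinatorial proof of the homology cobordism classification of lens spaces}, preprint (2015)

\bibitem{ET}{\bf Y Eliashberg, W Thurston}, {\it Confoliations}, University Lecture Series 13, American Mathematical Society (1998)

\bibitem{Elkies}{\bf N Elkies}, {\it A characterization of the $\Z^n$ lattice}, Math. Res. Lett. 2 (1995), 321--326

\bibitem{Funar}{\bf L Funar}, {\it Torus bundles not distinguished by TQFT invariants}, Geom. Topol. 17 (2013), 2289--2344

\bibitem{Greene}{\bf J Greene}, {\it Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013), 717--750

\bibitem{HN}{\bf M Hedden, Y Ni}, {\it Manifolds with small Heegaard Floer ranks}, Geom. Topol. 14 (2010), 1479--1501

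\bibitem{HN2}{\bf M Hedden, Y Ni}, {\it Khovanov module and the detection of unlinks}, Geom. Topol. 17 (2013), 3027--3076

\bibitem{JM}{\bf S Jabuka, T Mark}, {\it Product formulae for Ozsv\'ath--Szab\'o four-manifold invariants}, Geom. Topol. 12 (2008), 1557--1651

\bibitem{LP}{\bf T Lidman, J Pinz\'on-Caicedo}, {\it Homology cobordism for some Sol manifolds}, preprint (2025), arXiv:2512.19868

\bibitem{Neumann}{\bf W Neumann}, {\it A calculus for plumbing applied to the topology of complex surface singularities and degenerating complex curves}, Trans. Amer. Math. Soc. 268 (1981), 299--344

\bibitem{NiFib}{\bf Y Ni}, {\it Heegaard Floer homology and fibred $3$--manifolds}, Amer. J. Math. 131 (2009), 1047--1063

\bibitem{NiSphere}{\bf Y Ni}, {\it Non-separating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. 13 (2013), 1143--1159

\bibitem{OSzAbsGr}{\bf P Ozsv\'ath, Z Szab\'o}, {\it Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003), 179--261

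\bibitem{OSzPlumb}{\bf P Ozsv\'ath, Z Szab\'o}, {\it On the Floer homology of plumbed three-manifolds}, Geom. Topol. 7 (2003), 185--224

\bibitem{OSzAnn1}{\bf P Ozsv\'ath, Z Szab\'o}, {\it Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004), 1027--1158

\bibitem{OSzAnn2}{\bf P Ozsv\'ath, Z Szab\'o}, {\it Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004), 1159--1245

\bibitem{OSzSympl}{\bf P Ozsv\'ath, Z Szab\'o}, {\it Holomorphic triangle invariants and the topology of symplectic four-manifolds}, Duke Math. J. 121 (2004), 1--34

\bibitem{OSzKnot}{\bf P Ozsv\'ath, Z Szab\'o}, {\it Holomorphic disks and knot invariants}, Adv. Math. 186 (2004), 58--116

\bibitem{OSzGenus}{\bf P Ozsv\'ath, Z Szab\'o}, {\it Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004), 311--334

\bibitem{OSzDouble}{\bf P Ozsv\'ath, Z Szab\'o}, {\it On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005), 1--33

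\bibitem{OSzInt}{\bf P Ozsv\'ath, Z Szab\'o}, {\it Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008), 101--153

\bibitem{Simone}{\bf J Simone}, {\it Classification of torus bundles that bound rational homology circles}, Algebr. Geom. Topol. 23 (2023); arXiv:2006.14986

\bibitem{Zagier}{\bf D Zagier}, {\it Valeurs des fonctions z\^eta des corps quadratiques r\'eels aux entiers n\'egatifs}, Ast\'erisque 41--42 (1977), 135--151

\end{thebibliography}
\end{document}
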